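\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\Q{{\mathcal Q}}
\def\cP{{\mathcal P}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\U{{\mathcal U}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\R{{\mathbf R}}
\def\Pic{\mathrm{Pic}}
\def\Tot{\mathrm{Tot}}
\def\Ext{\mathrm{Ext}}
\def\Hom{\mathrm{Hom}}
\def\EExt{\mathcal{E}xt}
\def\chr{\operatorname{char}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The exact range of generic vanishing]{The exact range of generic vanishing for\\ subvarieties of abelian varieties}
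\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pareschi stated that generic vanishing holds for all normal Cohen--Macaulay subvarieties of abelian varieties. We show that this is false over every algebraically closed field, and we determine exactly which part of it is true. In an abelian variety of dimension $g$, the $i$-th direct image of the Poincar\'e bundle, $i<n$, vanishes for all such subvarieties of dimension $n$ if and only if $i=0$, or $n=g-1$, or $i=1$ and either the characteristic is zero or $2n>g$. In particular every complex abelian variety of dimension at least five contains a counterexample of codimension two.
\end{abstract}

\maketitle
\setlength{\parskip}{.05in}

\section{Introduction}

Throughout, $k$ is an algebraically closed field, $A$ is an abelian variety of dimension $g$ over $k$, and $L$ is an ample line bundle on $A$. Subvarieties are closed, reduced and irreducible. This paper contains:

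\noindent (1) a construction, in every characteristic, of normal Cohen--Macaulay subvarieties of codimension two violating generic vanishing in all degrees from $2$ to the dimension minus one (Theorem \ref{higher});

\noindent (2) the precise range of dimensions in which generic vanishing holds in degree one (Theorem \ref{first});

\noindent (3) as a consequence, the complete list of the degrees and dimensions in which generic vanishing holds for the normal Cohen--Macaulay subvarieties of $A$ (Theorem \ref{main}).

\subsection{Generic vanishing for subvarieties}
Let $\widehat A=\Pic^0A$ and let $\cP$ be the normalized Poincar\'e bundle on $A\times\widehat A$. Given a subvariety $X\subset A$ of dimension $n$, we set $\Q=\cP_{|X\times\widehat A}$ and denote by $\pi$ the projection of $X\times\widehat A$ to $\widehat A$. Generic vanishing for $X$ is the condition
\begin{equation}\label{GV}
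R^i\pi_*\Q=0\qquad\hbox{for all } i<n .
\end{equation}
It holds for smooth complex varieties, by Green--Lazarsfeld \cite{gl} and Hacon \cite{hacon} (see also \cite{pp}). For varieties which only map to $A$ it may fail. Hacon and Kov\'acs \cite{hk} gave examples with a generically finite map, singular in characteristic zero and smooth in characteristic $p$. Filipazzi \cite{fil} gave smooth surfaces finite over an abelian surface, for $p\ge 3$. Weaker substitutes for \eqref{GV} in characteristic $p$ are developed in \cite{hp} and \cite{baudin}.

The examples just mentioned are not embedded in $A$. For subvarieties, Pareschi \cite[Theorem 1.5]{par} states that \eqref{GV} holds, in any characteristic, whenever $X$ is normal and Cohen--Macaulay. He deduces the Kodaira-type vanishing $H^i(X,L^{-1})=0$ for $i<n$ \cite[Corollary 1.6]{par}. Both statements are false\footnote{The last step of \cite[\S6.2]{par} concerns an exact sequence $A_\bullet\to E_\bullet\to B_\bullet$ of graded modules over an exterior algebra. It infers that $A_n\to E_n$ is non-zero from the fact that the submodule generated by $E_n$ meets the image of $A_\bullet$ in higher degree. This does not follow: take for $E_\bullet$ a free module of rank one and for $A_\bullet$ its socle. Our examples are independent of this observation, and they do not concern the criterion via gaussian maps \cite[Theorem 1.2]{par}.}. The following theorem is their optimal replacement.

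\begin{theorem}\label{main}
Let $0\le i<n<g$. The following conditions are equivalent, where $X$ ranges over all normal Cohen--Macaulay subvarieties of $A$ of dimension $n$.
\begin{itemize}
\item[(i)] $R^i\pi_*\Q=0$ for every $X$.
\item[(ii)] For every $X$, $H^i(X,\alpha)=0$ for general $\alpha\in\widehat A$.
\item[(iii)] $H^i(X,L^{-1})=0$ for every $X$.
\item[(iv)] At least one of the following holds:
\begin{itemize}
\item[(a)] $i=0$;
\item[(b)] $n=g-1$;
\item[(c)] $i=1$ and $\chr k=0$;
\item[(d)] $i=1$ and $2n>g$.
\end{itemize}
\end{itemize}
\end{theorem}

Thus the answer depends on $A$ only through its dimension and its characteristic. The full condition \eqref{GV} holds for curves, for divisors and, in characteristic zero, for surfaces. In every other dimension it fails, in every abelian variety.

\subsection{Degrees at least two}\label{motivation}
The larger part of Theorem \ref{main} is the following.

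\begin{theorem}\label{higher}
Let $k$ have any characteristic, and let $3\le n\le g-2$. There is a normal Cohen--Macaulay subvariety $X\subset A$ of dimension $n$ such that, for all $i$ with $2\le i<n$,
\[H^i(X,L^{-1})\neq0\qquad\hbox{and}\qquad H^i(X,\alpha)\ne0\quad\hbox{for all }\alpha\in\widehat A .\]
\end{theorem}

Kodaira vanishing is known to fail for some normal Cohen--Macaulay complex varieties; see \cite{aj}, which includes an example of Sommese. The difficulty here is to produce such a failure for a subvariety of a prescribed abelian variety, with the codimension fixed and the dimension arbitrary.

The idea is as follows. We take for $X$ the degeneracy locus of $r-1$ sections of a reflexive sheaf $\E$ of rank $r$ and homological dimension one. Then $\omega_X$ surjects onto $\EExt^1(\E,\OO_A)\otimes\det\E$, and we want this sheaf to be negative. To make $X$ normal we also want $\E$ to be generated by its sections where it is locally free. These requirements conflict, since twisting $\E$ to generate it increases the determinant in proportion to the rank. The Fourier--Mukai transform resolves the conflict. It provides a family of \emph{homogeneous} bundles on $A$, parametrized by a projective space, whose intermediate cohomology along the parameter space is a single negative line bundle. Pulling back by an isogeny makes this line bundle as negative as we like, and it changes neither the rank nor the homogeneity.

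\subsection{Degree one}
Here the characteristic matters, and in characteristic $p$ there is a threshold at half the dimension of $A$.

\begin{theorem}\label{first}
Let $2\le n<g$.

\noindent {\rm (a)} If $\chr k=0$, or if $2n>g$, then $R^1\pi_*\Q=0$ for every normal subvariety of dimension $n$, Cohen--Macaulay or not.

\noindent {\rm (b)} If $\chr k>0$ and $2n\le g$, there is a smooth subvariety $X\subset A$ of dimension $n$ with $H^1(X,L^{-1})\ne0$ and $H^1(X,\alpha)\neq0$ for all $\alpha\in\widehat A$.
\end{theorem}

In characteristic zero, (a) is a quick consequence of Mumford's vanishing theorem \cite{path}. In characteristic $p$ we combine two known ideas. One is the description of the kernel of Frobenius on $H^1$ by exact forms (Tango, Mukai \cite{mukai2}). The other is the use of the tangent map to exclude differentials in small codimension (see \cite{schneider}, \cite[\S1]{debarre}, \cite{bo}).

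As for (b), smooth counterexamples of large dimension and codimension can be obtained by pulling back the very ample counterexamples to Kodaira vanishing of Lauritzen and Rao \cite{lr} along a finite map to projective space. Fibre products of this kind are used in \cite{hk} and \cite{fil}, and we use one too. The point of (b) is that it reaches the boundary $g=2n$. Taking products we also get:

\begin{corollary}\label{smooth}
Let $\chr k>0$, let $n,c\ge2$, and let $\max(0,n-c)<i<n$. Some abelian variety contains a smooth subvariety of dimension $n$ and codimension $c$ with $R^i\pi_*\Q\ne0$.
\end{corollary}

Theorem \ref{main} is complete for the class of varieties considered in \cite{par}. For the smaller class of smooth subvarieties in characteristic $p$, our results settle the degrees $i\le1$, but they do not decide the degrees $2\le i\le n-c$.

Section \ref{sec2} contains preliminaries and all the vanishing statements. Theorem \ref{first}(b) and Corollary \ref{smooth} are proved in Section \ref{sec3}. Sections \ref{sec4} and \ref{sec5}, which do not depend on Section \ref{sec3}, construct the sheaf $\E$. Theorems \ref{higher} and \ref{main} are proved in Section \ref{sec6}.

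\section{Preliminaries and proof of Theorem \ref{first}(a)}\label{sec2}

\subsection{The Fourier--Mukai transform}
Let $\R\Psi$ be the functor with kernel $\cP$ from the derived category of $\widehat A$ to that of $A$. We use the following results of Mukai \cite[Theorem 2.2, Proposition 3.11, Example 3.2]{mukai}.

\begin{itemize}
\item[(F1)] For every ample line bundle $H$ on $A$ there is a vector bundle $E_H$ on $\widehat A$ with $\R\Psi(E_H)\cong H^{-1}$, in degree zero. This follows from the inversion formula, since $H^{-1}$ has index $g$.
\item[(F2)] If $M$ is ample on $\widehat A$, then $\widehat M=\R\Psi(M)$ is a vector bundle, and there is an isogeny $\phi:\widehat A\to A$ such that $\phi^*\widehat M$ is a direct sum of copies of $M^{-1}$.
\item[(F3)] A vector bundle on $A$ is homogeneous (isomorphic to all its translates) if and only if it is an iterated extension of line bundles in $\Pic^0A$.
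\end{itemize}

\begin{lemma}\label{basic}
Let $X\subset A$ be a subvariety of dimension $n\geq 1$.

\noindent {\rm (a)} If $H^i(X,\widehat M)=0$ for all very ample $M$, then $R^i\pi_*\Q=0$.

\noindent {\rm (b)} If $R^j\pi_*\Q=0$ for all $j\le i$, then $H^i(X,L^{-1})=0$.

\noindent {\rm (c)} If $R^i\pi_*\Q$ is a torsion sheaf, then $H^i(X,\alpha)=0$ for general $\alpha$. Otherwise $H^i(X,\alpha)\neq0$ for all $\alpha$.

\noindent {\rm (d)} $\pi_*\Q=0$. If $n\ge2$, then $R^1\pi_*\Q$ is torsion-free.
\end{lemma}

Statements (a) and (b) are standard; compare \cite{hacon} and \cite{pp}.

\begin{proof}
Let $E$ be a vector bundle on $\widehat A$ whose transform is a vector bundle. Base change and the projection formula give
\[\R\Gamma(X,\R\Psi(E)_{|X})\cong\R\Gamma(\widehat A,\R\pi_*\Q\otimes E).\]
For $E=M$ sufficiently ample, the $i$-th cohomology of the right side is $H^0(R^i\pi_*\Q\otimes M)$, and $R^i\pi_*\Q\otimes M$ is globally generated. This gives (a). Taking $E=E_L$ gives (b). Statement (c) is generic base change together with semicontinuity.

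For (d), note that $H^0(X,\alpha)\ne0$ exactly when $\alpha_{|X}$ is trivial. Such $\alpha$ form a closed subgroup $V^0\subset\widehat A$. Let $B$ be its reduced identity component. By the seesaw principle $\cP_{|X\times B}$ is pulled back from $B$, so the surjection $A\to\widehat B$ contracts $X$. Hence $V^0$ has codimension at least $n$.

Locally, $\R\pi_*\Q$ is represented by a complex of vector bundles $P^0\to P^1\to\cdots$ whose first map is fibrewise injective outside $V^0$. So this map is injective, and $\pi_*\Q=0$. If $n\ge2$, then $P^1/P^0$ has homological dimension at most one and is locally free in codimension one. Hence it is torsion-free, and so is its subsheaf $R^1\pi_*\Q$.
\end{proof}

The case of divisors is well known. We include a characteristic-free proof.

\begin{lemma}\label{divisors}
If $X$ is a divisor in $A$, then \eqref{GV} holds.
\end{lemma}

\begin{proof}
Both $\OO_A$ and $\OO_A(X)$ are nef. By Lemma \ref{basic}(a) and the ideal sequence of $X$, it suffices to show that $H^j(A,\widehat M\otimes N^{-1})=0$ for all $j<g$ and all nef line bundles $N$. Suppose not, and choose $j$ and $N$ with $j$ minimal. With $\phi$ as in (F2), the bundle $\phi_*\OO_{\widehat A}/\OO_A$ is homogeneous. By (F3) and minimality, its tensor product with $\widehat M\otimes N^{-1}$ has no $H^{j-1}$. So $H^j(A,\widehat M\otimes N^{-1})$ injects into $H^j(\widehat A,\phi^*(\widehat M\otimes N^{-1}))$. The latter is zero, because the bundle is a sum of anti-ample line bundles on an abelian variety.
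\end{proof}

\subsection{A Bertini lemma}
The following form of Bertini's theorem holds in every characteristic (compare \cite{kleiman}).

\begin{lemma}\label{bertini}
Let $E$ be a vector bundle on a smooth quasi-projective variety $Y$, and let $W$ be a finite-dimensional space of sections generating the $1$-jets of $E$ at every point. Let $Z\subset\Tot(E)$ be locally closed, smooth over $Y$, and of pure codimension $c\ge1$. For any section $\sigma_0$ and a general $\sigma\in\sigma_0+W$, the scheme $\sigma^{-1}(Z)$ is empty or smooth of pure codimension $c$.
\end{lemma}

\begin{proof}
Fix $y\in Y$. Among the $1$-jets at $y$, those with value in $Z$ have codimension $c$. If $c\le\dim Y$, failure of transversality imposes $\dim Y-c+1$ further conditions. In every case the sections meeting $Z$ non-transversally at $y$ have codimension greater than $\dim Y$ in $\sigma_0+W$.
\end{proof}

By the Leibniz rule, the hypothesis holds for $E=E'\otimes H$ and $W=W'\otimes W''$ whenever $W'$ generates $E'$ and $W''\subset H^0(H)$ embeds $Y$ in a projective space.

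\subsection{Proof of Theorem \ref{first}(a)}
Let $X$ be normal of dimension $n\ge2$, let $M$ be very ample on $\widehat A$, and put $E=\widehat M_{|X}$. By Lemma \ref{basic}(a) we must show that $H^1(X,E)=0$. Let $\phi:X'\to X$ be the base change of the isogeny in (F2). It is finite and flat, and $\phi^*E$ is a sum of copies of $M^{-1}_{|X'}$.

Suppose that $\chr k=0$. Then $\phi$ is \'etale, so $X'$ is normal. Mumford's theorem \cite[Theorem 2]{path} says that an anti-ample line bundle on a normal projective variety of dimension at least two, in characteristic zero, has no $H^1$. Since $E$ is a direct summand of $\phi_*\phi^*E$, we are done.

Suppose now that $\chr k=p$ and $2n>g$. Let $F$ be the absolute Frobenius and put $E_e=F^{e*}E$, so that $\phi^*E_e$ is a sum of copies of $M^{-p^e}$. The scheme $X'$ has depth at least two at its closed points. By the lemma of Enriques--Severi--Zariski, any vector bundle on $X'$ has no $H^0$ and no $H^1$ after a sufficiently negative twist. Hence, for $e\gg0$, both ends of the exact sequence
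\[H^0(X,E_e\otimes(\phi_*\OO_{X'}/\OO_X))\to H^1(X,E_e)\to H^1(X',\phi^*E_e)\]
vanish; for the left end, pull back to $X'$. So $H^1(X,E_e)=0$ for $e\gg0$.

\begin{claim}\label{noforms}
Every section of $\Omega^1_X\otimes E_e$ vanishes on the smooth locus of $X$.
\end{claim}

\begin{proof}
The scheme $\mathrm{Spec}\,\mathrm{Sym}\,\Omega^1_X$ is closed in $X\times T_0A$. Let $T$ be the closure in it of the tangent bundle of the smooth locus. It is a variety of dimension $2n$. A section of $\Omega^1_X\otimes E_e$ defines, by evaluation on tangent vectors, a section of the pullback of $E_e$ to $T$.

The projection $T\to T_0A$ is proper, and every component of every fibre has dimension at least $2n-g>0$. So every closed point of $T$ lies on an integral projective curve $C$ that embeds in $X$. Pulling back to an integral curve in $X'$ above $C$, we see that $H^0(C,E_e)=0$. Therefore our section vanishes at all points of $T$.
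\end{proof}

Let $\mathcal B=F_*\OO_X/\OO_X$. Since $X$ is normal, a regular function whose differential vanishes at the generic point is the $p$-th power of a regular function. Thus $d$ embeds $\mathcal B\otimes E_e$ in $F_*(\Omega^1_X\otimes E_{e+1})$, and its image contains no non-zero torsion section. By Claim \ref{noforms}, $H^0(X,\mathcal B\otimes E_e)=0$. Hence $H^1(X,E_e)\to H^1(X,E_{e+1})$ is injective for all $e\ge0$, and $H^1(X,E)=0$. \qed

\section{Proof of Theorem \ref{first}(b)}\label{sec3}

In this section $\chr k=p>0$, $n\ge2$, and $q\ge3$ is a power of $p$. We first construct a finite cover $Z$ of $\PP^n$ violating Kodaira vanishing. As in the examples of Mumford \cite{path} and Raynaud \cite{raynaud}, it is given by equations with Frobenius leading term. The essential point is that $Z$ embeds in a \emph{split} bundle of rank $n$.

\begin{proposition}\label{cover}
There is a smooth closed subscheme $Z\subset\Tot(\OO_{\PP^n}(q)^{\oplus n})$, finite and flat over $\PP^n$, with $H^1(Z,\OO_Z(2-q))\ne0$.
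\end{proposition}

\subsection{First step: the cover}
Let $V=k^{n+1}$, and write $v^{[q]}$ for the coordinatewise $q$-th power of $v\in V$. Put $f=(x_0^{q-1},\dots,x_n^{q-1})$ and define a bundle $N$ of rank $n$ on $\PP^n$ by
\begin{equation}\label{N}
0\to\OO(2-q)\xrightarrow{\ f\ }V\otimes\OO(1)\to N\to0 .
\end{equation}
Its pullback $N^{(q)}$ by the $q$-th power Frobenius is the quotient of $V\otimes\OO(q)$ by the line subbundle spanned by $f^{[q]}$. The map $w\mapsto f\wedge w$ makes $N$ a subbundle of $\bigwedge^2V\otimes\OO(q)$.

Let $w$ denote the tautological section on $\Tot(N)$. Choose general elements
\[\lambda\in\Hom(\textstyle\bigwedge^2V,V),\qquad\mu\in\Hom(\bigwedge^2V,k^n),\qquad h\in V\otimes H^0(\OO(q)),\]
and define $Z\subset\Tot(N)$ by the equation
\begin{equation}\label{Z}
w^{[q]}=\lambda(f\wedge w)+h\qquad\hbox{in }N^{(q)} .
\end{equation}
The forms of degree $q$ and the coordinates of $f\wedge w$ span a space $W''$ of sections of $\OO(q)$ that embeds $\Tot(N)$ in a projective space. The right side of \eqref{Z} is a general element of $V\otimes W''$, and $V$ generates $N^{(q)}(-q)$. By Lemma \ref{bertini}, $Z$ is smooth.

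In a local frame of $N$, the equations \eqref{Z} express $w_1^q,\dots,w_n^q$ as polynomials of degree at most one in $w_1,\dots,w_n$. So the projection $\rho:Z\to\PP^n$ is finite and flat, and $\rho_*\OO_Z$ has as a local basis the monomials with all exponents less than $q$. The filtration by degree has associated graded algebra
\[\mathrm{Sym}\,N^\vee/(w_1^q,\dots,w_n^q).\]

By \eqref{N}, the restriction of $N$ to any line is a sum of line bundles of positive degree. The graded pieces of positive degree above then restrict to sums of line bundles of negative degree. It follows that the quotient of $\rho_*\OO_Z$ by its subbundle $\OO\oplus N^\vee$ has no sections after twisting by $\OO(2-q)$. Therefore $H^1(N^\vee(2-q))$ injects into $H^1(Z,\OO_Z(2-q))$. The former is non-zero, by the exact sequence
\[0\to N^\vee(2-q)\to V^\vee\otimes\OO(1-q)\to\OO\to0 .\]

\subsection{Second step: the embedding}
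We show that the map over $\PP^n$
\[\iota:Z\to\Tot(\OO(q)^{\oplus n}),\qquad w\mapsto\mu(f\wedge w)\]
is a closed embedding. It is finite, so it suffices to check that it separates points and tangent vectors in each fibre $Z_x\subset V/\langle f(x)\rangle$. We write $f$ for $f(x)$.

Suppose that two distinct points of $Z_x$ have the same image. Their difference is represented by a vector $v\notin\langle f\rangle$ with
\[\mu(f\wedge v)=0,\qquad\lambda(f\wedge v)\equiv v^{[q]}\pmod{f^{[q]}} .\]
Similarly, a non-zero tangent vector of $Z_x$ killed by $d\iota$ is represented by a vector $v\notin\langle f\rangle$ with
\[\mu(f\wedge v)=0,\qquad\lambda(f\wedge v)\equiv 0\pmod{f^{[q]}} .\]
In both cases the plane $\Pi=\langle f,v\rangle\subset V$ satisfies
\begin{equation}\label{plane}
\mu(\textstyle\bigwedge^2\Pi)=0,\qquad\lambda(\bigwedge^2\Pi)\subset\Pi^{[q]} .
\end{equation}
For a fixed plane $\Pi$, these are $n+(n-1)$ independent linear conditions on $(\lambda,\mu)$. The Grassmannian of planes in $V$ has dimension $2n-2$. So for general $(\lambda,\mu)$ no plane satisfies \eqref{plane}. This proves Proposition \ref{cover}. \qed

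\subsection{Conclusion of the proof}

\begin{proposition}\label{transfer}
Let $Y$ be a smooth projective variety of dimension $2n$ and let $H$ be very ample on $Y$. There is a smooth subvariety $X\subset Y$ of dimension $n$ with $H^1(X,H^{2-q})\neq0$.
\end{proposition}

\begin{proof}
Let $S=k[x_0,\dots,x_n,u_1,\dots,u_n]$, with $\deg x_j=1$ and $\deg u_j=q$. The space $\Tot(\OO(q)^{\oplus n})$ is the quotient of $\{x\neq0\}\subset\mathrm{Spec}\,S$ by the free action of $\mathbb G_m$. Let $\widetilde Z$ be the preimage of $Z$, a smooth scheme of codimension $n$, and let $J\subset S$ be the ideal of its closure. Since $Z$ is finite and flat over $\PP^n$, each $u_j$ satisfies on $\widetilde Z$ a monic homogeneous equation with coefficients in $k[x]$, namely its characteristic polynomial. Hence $V(J)=\widetilde Z\cup\{0\}$.

Map the $x_j$ to general sections of $H$ and the $u_j$ to general sections of $H^q$. These $2n+1$ sections have no common zero. So they define a finite graded homomorphism
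\[S\to R=\bigoplus_{t\ge0}H^0(Y,H^t),\]
which is injective since both rings have dimension $2n+1$. Let $X=\mathrm{Proj}\,(R/JR)\subset Y$. The scheme $\widetilde Z$ defines a subscheme of $\Tot(H^{\oplus n+1}\oplus(H^q)^{\oplus n})$, smooth over $Y$, and $X$ is its preimage under a general section. By Lemma \ref{bertini}, $X$ is empty or smooth of pure dimension $n$.

By Hochster's theorem \cite{hochster}, a regular ring containing a field is a direct summand of each of its module-finite extensions. So $S\to R$ splits, and the degree zero part of a splitting is a graded splitting. Therefore $S/J$ is a graded direct summand of $R/JR$. Both $X$ and $Z$ are covered by the affine open sets $x_j\neq0$. Computing \v Cech cohomology for these covers, we see that $H^1(Z,\OO_Z(2-q))$ is a direct summand of $H^1(X,H^{2-q})$. It remains to replace $X$ by a suitable connected component.
\end{proof}

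Assume now that $2n\le g$. Apply Proposition \ref{transfer} to a smooth complete intersection $Y\subset A$ of dimension $2n$ (so $Y=A$ if $g=2n$) and to $H=L^4$. We get $H^1(X,L^{-t})\ne0$ for $t=4(q-2)\geq 4$. The bundle $L^{t-1}$ is very ample, so it has a smooth member $D$ on $X$. Since $H^0(D,L^{-1})=0$, the space $H^1(X,L^{-t})$ injects into $H^1(X,L^{-1})$, which is therefore non-zero. By Lemma \ref{basic}(b) and (d), $R^1\pi_*\Q$ is non-zero and torsion-free. Now Lemma \ref{basic}(c) gives $H^1(X,\alpha)\ne0$ for all $\alpha$. This proves Theorem \ref{first}(b). \qed

\begin{remark}
For $Y=\PP^4$ and $H=\OO(1)$, the surface of Proposition \ref{transfer} is subcanonical and is not a complete intersection. So it gives an indecomposable bundle of rank two on $\PP^4$. Such bundles were constructed in every positive characteristic by Mohan Kumar \cite{kumar}, also by means of the Frobenius.
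\end{remark}

\begin{proof}[Proof of Corollary \ref{smooth}]
Put $n_0=n-i+1$, so that $2\le n_0\le c$. By Theorem \ref{first}(b), an abelian variety $A_0$ of dimension $n_0+c$ contains a smooth subvariety $X_0$ of dimension $n_0$ with $R^1\pi_*\Q_0\ne0$, where $\Q_0$ is its Poincar\'e bundle. Let $B$ be an abelian variety of dimension $i-1$ and let $X=X_0\times B\subset A_0\times B$. The derived direct image of the Poincar\'e bundle of $B$ is $k(0)[1-i]$ \cite[\S13]{mumford}. By the K\"unneth formula, $R^i\pi_*\Q\cong R^1\pi_*\Q_0\boxtimes k(0)\neq0$.
\end{proof}

\section{Families of homogeneous bundles}\label{sec4}

From now on the characteristic is arbitrary.

\begin{notation}\label{notation}
We fix a symmetric very ample line bundle $H$ on $A$, so that $[m]^*H\cong H^{m^2}$. We let $d$ be an integer with $3\le d\le g-2$. The homogeneous coordinates of $\PP^d$ are $z_0,\dots,z_d$, and $\nu:A\times\PP^d\to A$ is the projection. For a vector bundle $\F$ on $A\times\PP^d$ we write
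\[\F(a,t)=\F\otimes(H^a\boxtimes\OO(t)),\qquad\F_x=\F_{|\{x\}\times\PP^d}.\]
We call $\F$ a \emph{family of homogeneous bundles} if its restriction to each $A\times\{z\}$ is homogeneous. This property is preserved by duals and by pullback under $[m]\times\mathrm{id}$.
\end{notation}

\begin{proposition}\label{family}
There is an integer $r_d$ with the following property. For every perfect square $e\geq1$ there is a family $\U$ of homogeneous bundles of rank $r_d$ on $A\times\PP^d$ such that:

\noindent {\rm (a)} $H^j(\U_x(t))=0$ for all $x\in A$, $t\in\mathbb Z$ and $0<j<d$, unless $(j,t)=(1,0)$;

\noindent {\rm (b)} $h^0(\U_x)=0$ and $h^1(\U_x)=1$ for all $x\in A$, and $R^1\nu_*\U\cong H^{-e}$.
\end{proposition}

\begin{proof}
It suffices to treat $e=1$, since we can then pull back by $[\sqrt e\,]\times\mathrm{id}$. Take the bundle $E_H$ of (F1) and choose an exact sequence of vector bundles on $\widehat A$
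\[0\to K\to(M^{-1})^{\oplus N}\to E_H\to0\]
with $M$ ample. Write $\cP_x=\cP_{|\{x\}\times\widehat A}$. By base change, $E_H\otimes\cP_x$ has $h^0=1$ and no higher cohomology. The bundle $M^{-1}\otimes\cP_x$ has cohomology only in degree $g$. Hence, for $j<g$,
\begin{equation}\label{K}
h^j(K\otimes\cP_x)=\begin{cases}1&\hbox{if }j=1,\\0&\hbox{otherwise,}\end{cases}
\qquad\hbox{and}\qquad R^1\Psi(K)\cong H^{-1}.
\end{equation}

We make two further choices. Both use Serre vanishing and duality, which hold uniformly in $x\in A$ by relative Serre vanishing.

First, let $W\subset\widehat A$ be a smooth complete intersection of dimension $d$. We choose the divisors one after the other, each sufficiently ample. Then restriction from $\widehat A$ to $W$ is bijective on $H^j(K\otimes\cP_x)$ for all $j<d$ and all $x$, and also on the corresponding direct images on $A$.

Second, let $\psi:W\to\PP^d$ be a finite morphism, necessarily flat. We take $\psi^*\OO(1)$ so ample that
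\[H^j(W,K\otimes\cP_x\otimes\psi^*\OO(t))=0\qquad\hbox{for all }x,\ t\neq0,\ 0<j<d .\]

Define the vector bundle
\[\U=(\mathrm{id}\times\psi)_*\bigl((\cP\otimes K)_{|A\times W}\bigr).\]
Since $\U_x=\psi_*((K\otimes\cP_x)_{|W})$, properties (a) and (b) follow from \eqref{K} and our choices. The restriction of $\U$ to $A\times\{z\}$ is the transform of the finite length sheaf $K_{|\psi^{-1}(z)}$. So it is an iterated extension of elements of $\Pic^0A$.
\end{proof}

\begin{lemma}\label{extension}
For $\U$ as in Proposition \ref{family} there is an exact sequence
\begin{equation}\label{G}
0\to\U\to\G\to\nu^*H^{-e}\to0
\end{equation}
with the following description, locally over $A$. The bundle $\G$ is isomorphic to a sum $\bigoplus_j\OO(t_j)$, and the map on the right is given by homogeneous polynomials in $\OO_A[z_0,\dots,z_d]$ that generate the ideal $(z_0,\dots,z_d)$. In particular $r_d\ge d$.
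\end{lemma}

\begin{proof}
Since $\nu_*\U=0$, we have $\Ext^1(\nu^*H^{-e},\U)=\Hom(H^{-e},R^1\nu_*\U)$. We take the extension corresponding to an isomorphism. As $h^1(\U_x)$ is constant, the coboundary map $H^0(\OO_{\PP^d})\to H^1(\U_x)$ is bijective for every $x$. By Proposition \ref{family}(a) it follows that $H^j(\G_x(t))=0$ for all $t$ and all $0<j<d$. By Horrocks' criterion \cite{horrocks}, $\G_x\cong\bigoplus\OO(t_j)$.

Since $H^1(\G_x(-t_j))=0$, the maps $\OO(t_j)\to\G_x$ extend over a neighbourhood $A_0$ of $x$. After shrinking $A_0$ they give an isomorphism $\bigoplus\OO(t_j)\cong\G$ over $A_0$, and we may also trivialize $H$ there. Consider on $A_0$ the exact sequence
\[\bigoplus_t\nu_*\G(0,t)\to\OO_{A_0}[z_0,\dots,z_d]\to\bigoplus_tR^1\nu_*\U(0,t).\]
The last term is concentrated in degree zero, where the second map is bijective. So the image of the first map is $(z_0,\dots,z_d)$. This ideal needs at least $d+1$ generators, so $r_d+1\geq d+1$.
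\end{proof}

The next lemma is a relative version of a standard consequence of Castelnuovo--Mumford regularity (compare \cite[\S3]{arapura}). What matters is that the twists along $A$ do not depend on the family.

\begin{lemma}\label{resolution}
Every family $\F$ of homogeneous bundles on $A\times\PP^d$ has a resolution
\[\cdots\to\cC_1\to\cC_0\to\F\to0\]
in which $\cC_j$ is a finite sum of copies of $\OO(-(j+1)(g+1),-t_j)$, for some integer $t_j$.
\end{lemma}

\begin{proof}
Let $\K$ be a vector bundle whose restrictions to the fibres $A\times\{z\}$ are $a$-regular with respect to $H$. On these fibres $\K(a,0)$ is globally generated and has no higher cohomology. Its direct image on $\PP^d$ is a vector bundle, compatible with base change, and becomes globally generated after a twist by some $\OO(t)$. We get an exact sequence of vector bundles
\[0\to\K'\to\OO(-a,-t)^{\oplus N}\to\K\to0\]
which, twisted by $H^a$, is exact on the global sections of each fibre. By regularity the same holds after twisting by any higher power of $H$.

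Since positive powers of $H$ have no higher cohomology, the long exact sequence shows that $\K'$ is $(a+g+1)$-regular on the fibres. By (F3) homogeneous bundles are $(g+1)$-regular, so the lemma follows by induction.
\end{proof}

\section{Cohomological computations on $A$}\label{sec5}

\subsection{The sheaf $\E_d$}
Fix $e$ and $\U$ as in Proposition \ref{family}. Choose general sections $y_0,\dots,y_d$ of $H$. Their zero scheme $\Sigma_d$ is smooth, of codimension $d+1\ge4$ and dimension $s=g-d-1\ge1$. Given an integer $m\geq1$, consider the morphism
\[\tau:A\setminus\Sigma_d\to A\times\PP^d,\qquad x\mapsto\bigl(mx,\,[y_0(x):\dots:y_d(x)]\bigr).\]
We have
\begin{equation}\label{tau}
\tau^*\OO(a,t)\cong H^{am^2+t}.
\end{equation}

Put $\Theta=H^{em^2}$. By the local description in Lemma \ref{extension}, $\tau^*\G$ is isomorphic to $\bigoplus H^{t_j}$ on a punctured neighbourhood of each point of $\Sigma_d$. So its direct image $G$ on $A$ is a vector bundle. Moreover, the pullback of the surjection in \eqref{G} extends to a map $G\to\Theta^{-1}$ with image $\I_{\Sigma_d}\otimes\Theta^{-1}$. We define $\E_d$ by the dual map:
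\begin{equation}\label{E}
0\to\Theta\to G^\vee\to\E_d\to0 .
\end{equation}
The sheaf $\E_d$ has rank $r_d$ and homological dimension one, and it is locally free outside $\Sigma_d$. Hence it is reflexive. By construction
\begin{equation}\label{ext}
\E_{d\,|A\setminus\Sigma_d}\cong\tau^*\U^\vee,\qquad\EExt^1(\E_d,\OO_A)\cong\Theta^{-1}_{|\Sigma_d}.
\end{equation}
Finally, $\det\U^\vee\cong\beta\boxtimes\OO(\kappa_d)$ for some $\beta\in\Pic^0A$ and some integer $\kappa_d$. Denoting numerical equivalence by $\equiv$, we get
\begin{equation}\label{det}
\det\E_d\equiv H^{\kappa_d},\qquad\hbox{with $\kappa_d$ independent of $m$.}
\end{equation}

\subsection{Sections and cohomology}
Put
\[b=(g+1)^2+1,\qquad P=H^{bm^2}.\]
Note that $b$ does not depend on $e$.

\begin{proposition}\label{key}
For $m\gg0$ the following hold.

\noindent {\rm (a)} The global sections of $\E_d\otimes P$ generate its $1$-jets at every point outside $\Sigma_d$.

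\noindent {\rm (b)} Let $\cL$ be a line bundle such that $\cL\otimes P^{-1}$ and $\Theta\otimes\cL^{-1}$ are nef. Then $H^j(\E_d\otimes\cL^{-1})=0$ for $j<d$, and $H^d(\E_d\otimes\cL^{-1})\ne0$.
\end{proposition}

\begin{proof}
(a) By Lemma \ref{resolution}, $\U^\vee(g+1,t)$ is globally generated for some $t$ independent of $m$. So $\E_d\otimes H^{(g+1)m^2+t}$ is generated on $A\setminus\Sigma_d$ by sections, and these extend to $A$ by reflexivity. For $m\gg0$ the remaining factor $H^{(b-g-1)m^2-t}$ is very ample, which gives (a).

(b) We first show that
\begin{equation}\label{acyclic}
H^l(\E_d^\vee\otimes\cL)=0\qquad\hbox{for }l>s .
\end{equation}
Take the resolution of $\U$ given by Lemma \ref{resolution}, pull it back by $\tau$, and extend it across $\Sigma_d$ by reflexivity. After twisting by $\cL$ we get a complex
\[\cdots\to C_1\to C_0\to C_{-1}=\E_d^\vee\otimes\cL\to0 ,\]
exact outside $\Sigma_d$. By \eqref{tau}, $C_j$ is a sum of copies of $\cL\otimes H^{-(j+1)(g+1)m^2-t_j}$ for $j\geq0$. Assume that $m^2>t_j$ for $0\le j\le g$. Then for these $j$ the line bundles are ample, by the choice of $b$, and $C_j$ has no higher cohomology.

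Let $Z_j\subset C_j$ be the sheaf of cycles, so that $Z_{-1}=C_{-1}$. The cokernel of $C_j\to Z_{j-1}$ is supported on $\Sigma_d$, which has dimension $s$. Hence, for $l>s$ and $0\le j\le g$, the vanishing of $H^{l+1}(Z_j)$ implies that of $H^l(Z_{j-1})$. Since $H^{l+g+1}(Z_g)=0$, descending induction gives \eqref{acyclic}.

By \eqref{E} and \eqref{ext}, the local-to-global spectral sequence reduces to a long exact sequence
\[H^l(\E_d^\vee\otimes\cL)\to\Ext^l(\E_d,\cL)\to H^{l-1}(\Sigma_d,\Theta^{-1}\otimes\cL)\to H^{l+1}(\E_d^\vee\otimes\cL).\]
Take $l=g-j$ with $j\le d$, so that $l>s$. By \eqref{acyclic} and Serre duality on $A$,
\[H^j(\E_d\otimes\cL^{-1})^\vee\cong\Ext^{g-j}(\E_d,\cL)\cong H^{s+d-j}(\Sigma_d,\Theta^{-1}\otimes\cL).\]
This vanishes for $j<d$. For $j=d$, since $\omega_{\Sigma_d}\cong H^{d+1}_{|\Sigma_d}$, it is dual to
\[H^0(\Sigma_d,H^{d+1}\otimes\Theta\otimes\cL^{-1}).\]
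The line bundle $H^{d+1}\otimes\Theta\otimes\cL^{-1}$ is a product of two ample line bundles on an abelian variety, hence globally generated. So this space is non-zero.
\end{proof}

\section{Proof of Theorems \ref{higher} and \ref{main}}\label{sec6}

\subsection{The subvariety of codimension two}
Assume that $g\geq5$. We make our choices in the following order.
\begin{itemize}
\item[--] Let $r=\sum_{d=3}^{g-2}r_d$. By Lemma \ref{extension}, $r\ge3$.
\item[--] Choose a perfect square $e\ge br$.
\item[--] For this $e$ and each $d$, choose a family $\U$ as in Proposition \ref{family}. This determines $\kappa=\sum_d\kappa_d$.
\item[--] Finally take $m\gg0$, the same for all $d$.
\end{itemize}
Put
\[\E=\bigoplus_{d=3}^{g-2}\E_d,\qquad\Sigma=\bigcup_{d=3}^{g-2}\Sigma_d,\qquad D=\det(\E\otimes P).\]
By \eqref{det}, $D\equiv H^{rbm^2+\kappa}$.

Consider a general map $\OO_A^{\oplus r-1}\to\E\otimes P$, and let $X$ be the subscheme defined by the first Fitting ideal of its cokernel. By \eqref{E}, this cokernel is locally presented by a matrix with $N+1$ rows and $N$ columns, for some $N$, and $X$ is defined by the maximal minors.

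Outside $\Sigma$, the scheme $X$ is the usual degeneracy scheme of a map of vector bundles. There we apply Lemma \ref{bertini} to the rank strata, as Proposition \ref{key}(a) allows. The stratum of maps with $j$-dimensional kernel has codimension $j(j+1)$. So $X\setminus\Sigma$ is smooth of codimension two away from a subset of codimension at least six in $A$.

Since $\Sigma$ has codimension at least four, $X$ has codimension at least two everywhere. By the Hilbert--Burch theorem \cite[Theorem 20.15]{eisenbud}, $X$ is empty or Cohen--Macaulay of pure codimension two, and there is an exact sequence
\begin{equation}\label{bourbaki}
0\to\OO_A^{\oplus r-1}\to\E\otimes P\to\I_X\otimes D\to0 .
\end{equation}
The singular locus of $X$ has codimension at least four in $A$, hence at least two in $X$. By Serre's criterion $X$ is normal.

\subsection{Its cohomology}
Let $\xi$ be either $L^{-1}$ or an element of $\Pic^0A$, and put $\cL=D\otimes P^{-1}\otimes\xi^{-1}$. Then
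\[\cL\otimes P^{-1}\equiv H^{(r-2)bm^2+\kappa}\otimes\xi^{-1},\qquad
\Theta\otimes\cL^{-1}\equiv H^{(e-(r-1)b)m^2-\kappa}\otimes\xi .\]
Since $r\geq3$ and $e\ge br$, both are ample for $m\gg0$. So Proposition \ref{key}(b) applies to every summand of $\E$.

Twist \eqref{bourbaki} by $D^{-1}\otimes\xi$. This line bundle is anti-ample, so it has no cohomology below degree $g$, and
\[H^j(\I_X\otimes\xi)\cong H^j(\E\otimes\cL^{-1})\qquad\hbox{for }j\le g-2 .\]
Hence $H^1(\I_X)=0$, and $H^d(\I_X\otimes\xi)\neq0$ for $3\le d\le g-2$.

If $\xi$ is not trivial, then $H^j(A,\xi)=0$ for $j<g$. Therefore
\[H^i(X,\xi)\cong H^{i+1}(\I_X\otimes\xi)\ne0\qquad\hbox{for }2\le i\le g-3 .\]
By semicontinuity $H^i(X,\OO_X)\ne0$ in the same range. In particular $X$ is not empty. It is connected because $H^1(\I_X)=0$, and being normal it is a subvariety. This proves Theorem \ref{higher} for $n=g-2$.

\subsection{Conclusion of the proof of Theorem \ref{higher}}
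We use descending induction on $n$. Let $X$ be an example of dimension $n+1\ge4$, and let $X_1\subset X$ be a general member of $|H^t|$, with $t\gg0$. It is Cohen--Macaulay and connected, and it is smooth in codimension one by Bertini's theorem. So it is a normal subvariety.

By Serre vanishing and duality on $X$, we have $H^i(X,\xi\otimes H^{-t})=0$ for all $i\le n$, for $\xi=L^{-1}$ and uniformly for $\xi\in\Pic^0A$. Hence $H^i(X,\xi)$ injects into $H^i(X_1,\xi)$ for $i\le n$, and $X_1$ is an example of dimension $n$. \qed

\subsection{Proof of Theorem \ref{main}}
Assume (iv). Then $R^j\pi_*\Q=0$ for all $j\le i$. This follows from Lemma \ref{basic}(d) in case (a), from Lemma \ref{divisors} in case (b), and from Lemma \ref{basic}(d) and Theorem \ref{first}(a) in cases (c) and (d). So (i) holds, and (ii) and (iii) follow from Lemma \ref{basic}(c) and (b).

Assume that (iv) fails. Then $n\le g-2$, and either $2\le i<n$, or $i=1$, $\chr k>0$ and $2n\le g$. Theorem \ref{higher} in the first case, and Theorem \ref{first}(b) in the second, gives a subvariety violating both (ii) and (iii). By Lemma \ref{basic}(c), its sheaf $R^i\pi_*\Q$ has positive rank, so (i) fails too. \qed

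\end{document}
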